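\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DM}{\overline{\M(S)}^{\rm DM}}
\newcommand{\IR}{\overline{\M(S)}^{\,ir}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\Asy}{Asy}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}

\title{Plumbing, minimizing rays in moduli space,\\
and the Deligne--Mumford compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a surface $S$ of finite type, and give its moduli space $\M(S)$ the
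Teichm\"uller metric. Farb and Masur \cite{FM} found all rays in $\M(S)$ that
eventually minimize distance, and used them to recover the Deligne--Mumford
compactification $\DM$ from the metric alone. We give short proofs of both
results. The main change is to use the compactness of $\DM$ from the start, so
that every comparison of two surfaces becomes a comparison of flat cylinders.

\medskip\noindent
{\bf Minimizing rays.} We use the terminology of \cite{JM} and \cite{FM}.

\begin{definition}[{\bf EDM and ADM rays}]
A {\em ray} is a locally isometric map $r$ from $[0,\infty)$ to a metric space.
It is {\em eventually distance minimizing (EDM)} if some tail of it is an
isometric embedding. It is {\em almost distance minimizing (ADM)} if
$t-d(r(0),r(t))$ is bounded.
\end{definition}

Each ray in $\M(S)$ is defined by a quadratic differential $q$. The ray and the
differential are {\em Strebel} if all nonsingular vertical leaves of $q$ are
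closed, and {\em mixed Strebel} if at least one is.

\begin{theorem}[{\bf Classification of rays} \cite{FM}]\label{thm:rays}
The EDM rays in $\M(S)$ are exactly the Strebel rays, and the ADM rays are
exactly the mixed Strebel rays.
\end{theorem}

To show that EDM rays are Strebel, Farb and Masur build a competing
quasiconformal map on a Delaunay triangulation. For ADM rays they use Minsky's
extremal length estimates and his product regions theorem \cite{Mi}. We keep the
idea of a competing map but need none of these tools. Along a subsequence,
$r(t)$ consists of a piece of nearly fixed shape and necks of moduli
$(\mu_i+o(1))e^{2t}$. Any system of annuli in $r(0)$ of the right topological
type can be stretched onto these necks. So if $r$ is ADM, some $\mu_i$ is
positive. If $r$ is minimizing, there is no such system with all moduli larger
than the $\mu_i$, and one length--area inequality then shows that $q$ is the
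Strebel differential with moduli $\mu_i$.

\medskip\noindent
{\bf Recovering the compactification.} The {\em iterated EDM ray space} $\IR$ is
formed by adjoining to $\M(S)$ the asymptote classes of its ``isolated'' EDM
rays, doing the same to the space of these classes, and so on.

\begin{theorem}[{\bf Reconstruction} \cite{FM}]\label{thm:dm}
There is a homeomorphism from $\IR$ to $\DM$ that maps each stratum
isometrically onto a stratum.
\end{theorem}

The construction in \cite{FM} has to be made precise at two points: the strata
are in general only finite quotients of products, and certain cut-off times are
left unspecified. We settle both in purely metric terms in
\S\ref{sec:construction}. The proof then rests on the observation that a
degenerating surface lies exactly on a one-cylinder Strebel geodesic, and that
pinching this cylinder does not change the limit. A short argument with
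midpoints replaces the appeal in \cite{FM} to Malone's theorem on products
\cite{Mal}.

\medskip\noindent
{\bf Earlier work.} We know of no other proof of the two theorems than the
original. Several of our ingredients are known in some form.
Lemma~\ref{lem:neck} is essentially Kerckhoff's estimate \cite{Ke}, and
Lemma~\ref{lem:plumb} is a weak form of plumbing coordinates \cite{Ma,HK}.
Inequality (\ref{eq:compete}) is a sharp, one-sided relative of Minsky's
theorem. The length--area computation in \S\ref{sec:edm} is in the spirit of the
extremal length asymptotics of Kerckhoff \cite{Ke} and Walsh \cite{Wa}.
Theorem~\ref{thm:limit} is the moduli space form of a formula of Amano
\cite{Am}, which extends one in \cite{FM}; see \cite{HLMQ} for general rays. We
prove all of these statements here. We quote only basic Teichm\"uller theory and
the classical facts listed in \S\ref{sec:facts}.

\section{Teichm\"uller geometry and plumbing}

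\subsection{Stable surfaces and classical facts}\label{sec:facts}

We assume $\chi(S)<0$; on a closed torus we mark a point. It makes no difference
whether mapping classes may permute punctures. A closed curve is {\em essential}
if it is homotopic neither to a point nor into a puncture, and an annulus is
essential if its core curve is.

A {\em stable surface} $Z$ is a finite union of hyperbolic Riemann surfaces of
finite type, its {\em parts}, with some punctures paired into {\em nodes}, such
that opening the nodes gives $S$. These are the points of $\DM$. We sometimes
number some of the nodes. Maps between stable surfaces are homeomorphisms that
preserve orientation, nodes and numbers. Put
$$d(Z,Z')=\tfrac12\log\inf_f K(f),$$
where $K(f)$ is the dilatation of $f:Z\to Z'$ and $\inf\emptyset=\infty$. The
classes of surfaces at finite distance are the {\em strata}. A stratum has the
form $T/G$. Here $T$ is the product of the Teichm\"uller spaces of the parts,
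with the sup metric, and $G$ is a countable group acting properly
discontinuously by holomorphic isometries that may permute the factors.

A quadratic differential $q$ of area one on one part has natural coordinates
$x+iy$. Replacing them by $e^tx+ie^{-t}y$ defines a path $r(t)$ in the stratum,
which we call a {\em Teichm\"uller ray}. It can fail to be locally isometric at
orbifold points, so it need not be a ray.

Convergence $X_n\to Z$ means that there are neighborhoods $N_n$ shrinking to the
nodes of $Z$, and $(1+o(1))$-quasiconformal embeddings
$g_n:Z\setminus N_n\to X_n$ preserving punctures, such that each component of
$N_n$ is replaced in $X_n$ by an annulus or by a neighborhood of a node. The core
curves of these annuli are the {\em vanishing curves}. A numbered node of $X_n$
must replace the node of $Z$ with the same number.

\begin{enumerate}
\item[(A)] {\em Compactness} \cite{Be,Ab,HK}. The space $\DM$ is compact and
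metrizable, and if $X_n\to Z$ then the hyperbolic structures converge
geometrically. Thus the injectivity radius is bounded below on $g_n(F)$ for each
compact subset $F$ of the parts, the vanishing curves have length tending to
$0$, and the length of each closed geodesic of $Z$ is the limit of its lengths
on $X_n$. Simple closed geodesics of bounded length on $X_n$ are vanishing
curves or come from a finite set of curves on $Z$.

\item[(B)] {\em Normal families} (see \cite[Theorem 4.4.1]{Hu}). Suppose that
$X_n\to Z$ and $X_n'\to Z'$, and that $f_n:X_n\to X_n'$ have dilatations tending
to $K$. Then a subsequence converges to a $K$-quasiconformal map $f:Z\to Z'$,
and $f_n$ matches vanishing curves as $f$ matches the corresponding nodes.

\item[(C)] {\em Length--area.} If the annuli $A_i$ are disjoint and every loop
going once around $A_i$ has length at least $a_i$ in a conformal metric $\rho$,
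then $\sum a_i^2\md A_i\le\Area(\rho)$. A $K$-quasiconformal map changes moduli
by a factor of at most $K$. A closed vertical leaf minimizes the vertical
variation $\int|dy|$, and hence the length, in its homotopy class.

\item[(D)] {\em Prescribed moduli} \cite[Theorem 21.7]{St}. Given disjoint,
pairwise nonhomotopic essential simple curves $\gamma_i$ on a part, and numbers
$\mu_i>0$, there is a Strebel differential whose cylinders have core curves
$\gamma_i$ and moduli $\lambda\mu_i$ for some $\lambda>0$. It is unique up to a
positive factor.

\item[(E)] {\em Double poles} \cite[Theorem 23.5]{St}. Given a nonempty set of
punctures on a part, there is a unique quadratic differential whose nonsingular
vertical leaves sweep out one half-infinite cylinder of circumference $1$ around
each of them, and nothing else. It has at most simple poles at the other
punctures.
\end{enumerate}

Applying (C) to the flat metric of a Strebel differential gives the following.
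\begin{enumerate}
\item[(F)] If the cylinders of a Strebel differential have moduli $m_i$, then
there are no disjoint annuli $A_i$ homotopic to them with $\md A_i>m_i$ for all
$i$.
\end{enumerate}

\subsection{Plumbing}

Choose disjoint closed neighborhoods of the punctures at the nodes of $Z$, and
identify each conformally with $\{z\in\C/\Z:\im z\ge0\}$. We call these the
{\em ends}, and the complement of their interiors the {\em core}. For each node
choose $M_i\in(0,\infty]$ and $\theta_i\in\R$. If $M_i<\infty$, replace its two
ends by the {\em neck} $\{0\le\im z\le M_i\}$, identifying their coordinates by
$z+z'=\theta_i+\sqrt{-1}\,M_i$. If $M_i=\infty$, keep the node. Call the result
$Z[M,\theta]$.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that a $K$-quasiconformal map from the core of $Z$ to the core of $Z'$
matches the nodes and is a rotation on each boundary circle. If $M$ and $M'$
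have the same infinite entries, then
$$d(Z[M,\theta],Z'[M',\theta'])\le\max\Big\{\tfrac12\log K,\
\max_{M_i<\infty}\Big(\tfrac12\Big|\log\frac{M_i}{M_i'}\Big|
+\frac1{\max(M_i,M_i')}\Big)\Big\}.$$
\end{lemma}

\begin{proof}
Extend the map over the remaining ends by rotations. Extend it over each neck by
a stretch, composed with a shear of the longer cylinder by at most one turn. A
shear by $\sigma$ turns of a cylinder of modulus $m$ has
$\frac12\log K\le|\sigma|/m$.
\end{proof}

\begin{lemma}[Necks]\label{lem:neck}
There is a constant $C$, depending only on $Z$ and its ends, such that the
following holds when all $M_i\ge2$. An essential annulus in $Z[M,\theta]$ has
modulus at most $M_i+C$ if it is homotopic to the $i$th neck, and at most $C$ if
it is homotopic to no neck.
\end{lemma}

\begin{proof}
Let $Z_1$ be the core together with the collars $\{\im z\le1\}$. Let $\rho$
vanish off $Z_1$ and equal a large fixed multiple of the hyperbolic metric of
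$Z$ on $Z_1$. An essential loop that meets the core either stays in $Z_1$ or
crosses a collar, so it has $\rho$-length at least $1$. An essential loop that
misses the core lies in a neck. Apply (C) to $\rho$ in the second case. In the
first, apply it to the maximum of $\rho$ and the flat metric of the $i$th neck.
\end{proof}

\begin{lemma}[Plumbing]\label{lem:plumb}
Fix any ends on $Z$. Then $X_n\to Z$ if and only if
$d(X_n,Z[M(n),\theta(n)])\to0$ for some parameters with every
$M_i(n)\to\infty$. The maps realizing this can be chosen to take the vanishing
curves to the corresponding necks.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, after moving $X_n$ a distance
$o(1)$ we may assume that $g_n$ is conformal. It is defined on
$\{\im z<2L_n\}$ in each end, where $L_n\to\infty$. Consider a node that is
replaced by an annulus. The corresponding component of
$X_n\setminus g_n(\text{core})$ is an annulus, which we embed conformally in
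$\C/\Z$.

On the first end, $g_n$ is now a univalent map
$\{0<\im z<2L_n\}\to\C/\Z$ of degree one. Normalize it by translations to fix
$0$, with the old point $\sqrt{-1}\,L_n$ as origin. By Montel's theorem, any
subsequence has a further subsequence converging to a univalent self-map of
$\C/\Z$ of degree one that fixes $0$. This must be the identity. Hence on the
band $|\im z-L_n|\le1$, the map $g_n$ is within $o(1)$ of a translation $z+c_n$
in the $C^1$ norm. Likewise it is close to $c_n'-z'$ on the band in the second
end.

Use a cutoff function on each band to pass from $g_n$ to these maps. The two
maps $z+c_n$ and $c_n'-z'$ agree on the neck with gluing rule $z+z'=c_n'-c_n$.
Its modulus exceeds $2L_n$, since the images of the bands are disjoint. A node
that persists is treated in the same way, one end at a time. We obtain a
$(1+o(1))$-quasiconformal homeomorphism $Z[M(n),\theta(n)]\to X_n$.
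\end{proof}

\subsection{Strebel rays as plumbings}

Let $r$ be a Strebel Teichm\"uller ray whose cylinders have core curves
$\gamma_i$ and moduli $m_i$ at time $0$. Cut each cylinder along its middle
circle and prolong both halves to infinity. The resulting stable surface is the
{\em endpoint} $r(\infty)$. Rescale each half-infinite cylinder to circumference
$1$, and let its end begin at height $1$. Then for large $t$ the surface $r(t)$
is the plumbing of the new nodes of $r(\infty)$ with $M_i=m_ie^{2t}-2$. So
$r(t)\to r(\infty)$. By Lemma~\ref{lem:neck}, for large $t$ an essential annulus
$A\subset r(t)$ satisfies
\begin{equation}\label{eq:strebel}
\md A\le
\begin{cases}
m_ie^{2t}+C&\text{if $A$ is homotopic to $\gamma_i$,}\\
C&\text{if $A$ is homotopic to no $\gamma_i$.}
\end{cases}
\end{equation}

\section{Minimizing rays and their asymptotics}

A ray in $\M(S)$ lifts to a geodesic in Teichm\"uller space, so it is a
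Teichm\"uller ray. We prove Theorem~\ref{thm:rays} for all Teichm\"uller rays.
We prove the EDM statement in every stratum, as \S\ref{sec:ir} requires.

\subsection{Strebel implies EDM}

\begin{lemma}\label{lem:criterion}
Let $r$ be a Strebel Teichm\"uller ray with cylinders $C_i\subset r(0)$ of
moduli $m_i$. Suppose that, for each $i$, every essential annulus in $r(0)$ of
modulus greater than $m_i$ is homotopic to some $C_j$ with $m_j\ge m_i$. Then
$r$ is an isometric embedding.
\end{lemma}

\begin{proof}
Otherwise some map $r(t)\to r(0)$ has dilatation less than $e^{2t}$. It takes
the cylinders of $r(t)$ to disjoint annuli $A_i$ with $\md A_i>m_i$. So $A_i$ is
homotopic to some $C_{\pi(i)}$ with $m_{\pi(i)}\ge m_i$. Since $\pi$ is a
permutation, $m_{\pi(i)}=m_i$ for all $i$. This contradicts (F).
\end{proof}

By (\ref{eq:strebel}), every sufficiently late tail of a Strebel Teichm\"uller
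ray satisfies the hypothesis. So Strebel implies EDM.

\subsection{EDM implies Strebel}\label{sec:edm}

Distances can only increase when a stratum is replaced by the moduli space of
the moving part, with its punctures labelled. So we may assume that $X=r(0)$ has
no nodes. The first two steps apply to any Teichm\"uller ray.

\medskip\noindent
{\bf Step 1 (Growth of the necks).} By (A), choose $t_n\to\infty$ with
$r(t_n)\to Z$, where $Z$ may have no nodes. By Lemma~\ref{lem:plumb}, $r(t_n)$
is within $o(1)$ of a plumbing $Z[M(n),\theta(n)]$. The necks give disjoint
annuli $A_i(n)\subset r(t_n)$ of moduli $(1+o(1))M_i(n)$. The Teichm\"uller map
pulls these back to annuli in $X$ of modulus at least $e^{-2t_n}\md A_i(n)$,
with core curves $\gamma_i(n)$.

The core curve of an annulus of modulus $m$ has hyperbolic length at most
$\pi/m$, and $X$ has finitely many closed geodesics below any given length. So,
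after passing to a subsequence,
$$e^{-2t_n}M_i(n)\to\mu_i\in[0,\infty),$$
and the class of $\gamma_i(n)$ is independent of $n$ for each $i$ in
$I=\{i:\mu_i>0\}$. Put $\gamma_i=\gamma_i(1)$ for all $i$.

\medskip\noindent
{\bf Step 2 (A competing map).} Let $B_i\subset X$ be any disjoint closed annuli
with analytic boundaries, core curves $\gamma_i$ and moduli $b_i$. Replacing
each by two half-infinite cylinders exhibits $X$ as a plumbing $Y[b,\theta]$. By
the choice of the $\gamma_i$, the cores of $Y$ and $Z$ are diffeomorphic by a
map that matches the nodes. We may take it to be quasiconformal and a rotation
on each boundary circle. Its dilatation does not depend on $n$, so
Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:compete}
\limsup_{n\to\infty}\big(d(X,r(t_n))-t_n\big)\le
\tfrac12\log\max_i\frac{\mu_i}{b_i}.
\end{equation}
The right side is $-\infty$ if $I$ is empty. In particular, {\em if $r$ is ADM
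then $I$ is nonempty.}

\medskip\noindent
{\bf Step 3 (Length and area).} Now let $r$ be EDM. Passing to a tail, assume
that $d(X,r(t))=t$ for all $t$. By (D) there is a Strebel differential $\varphi$
on $X$ whose cylinders have core curves $\gamma_i$ and moduli $\lambda\mu_i$,
for $i\in I$. Let $a_i$ be their circumferences.

We claim that $\lambda\le1$. If not, trim these cylinders to closed annuli $B_i$
with $b_i>\mu_i$, and put thin annuli around the other $\gamma_i$ in the
complement. Then the right side of (\ref{eq:compete}) is negative, while the
left side is zero.

In the natural coordinates $z=x+iy$ of $q$, write
$\pm\sqrt\varphi=(u+iv)\,dz$. By (C), every loop homotopic to $\gamma_i$ has
$\int|v\,dx+u\,dy|\ge a_i$. In the natural coordinates $z_t=e^tx+ie^{-t}y$ of
$r(t)$,
$$|v\,dx+u\,dy|\le(e^{-2t}v^2+e^{2t}u^2)^{1/2}\,|dz_t|.$$
Apply (C) to this metric on $r(t_n)$:
$$\sum_{i\in I}a_i^2\md A_i(n)\le\int(e^{-2t_n}v^2+e^{2t_n}u^2)\,dx\,dy.$$
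Divide by $e^{2t_n}$ and let $n\to\infty$. This gives
$$\sum_{i\in I}a_i^2\mu_i\le\int u^2\,dx\,dy\le\int(u^2+v^2)\,dx\,dy
=\lambda\sum_{i\in I}a_i^2\mu_i.$$
Since $\lambda\le1$, we get $v\equiv0$. The meromorphic function
$\varphi/q=u^2$ is then real and nonnegative, so it is a positive constant.
Hence $q$ is Strebel.

\subsection{The ADM case}

Suppose that $q$ has a vertical cylinder of modulus $m$. A $K$-quasiconformal
map $r(t)\to X$ produces an essential annulus in $X$ of modulus at least
$me^{2t}/K$. Such moduli are bounded, so $r$ is ADM.

Suppose instead that $q$ has no closed vertical leaf. Let $\ell>0$ be the
infimum of the $q$-lengths of essential loops, and fix $L>\ell$. Almost every
point lies on a vertical leaf that is an injectively immersed line. It is
therefore the center of an embedded flat rectangle of height $2L$ and some
positive width. Choose $\delta>0$ so that the set $E$ of centers of embedded
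rectangles of height $2L$ and width $2\delta$ has complement of area at most
$(\ell/L)^2$.

On $r(t)$, every essential loop has flat length at least $\ell e^{-t}$. One that
meets $E$ must leave the corresponding rectangle, so it has length at least
$Le^{-t}$ as soon as $\delta e^t\ge Le^{-t}$. Multiply the flat metric by
$L/\ell$ off $E$. The new metric has area at most $2$, and every essential loop
has length at least $Le^{-t}$. By (C), every essential annulus in $r(t)$ has
modulus at most $2e^{2t}/L^2$ for large $t$. As $L$ is arbitrary, all $\mu_i$
vanish, and $r$ is not ADM by Step 2. This proves Theorem~\ref{thm:rays}.

\subsection{The limiting distance between two rays}

Two rays are {\em asymptotic} if $d(r(t),r'(t))\to0$ after a shift of
parameters.

\begin{theorem}\label{thm:limit}
Let $r,r'$ be Strebel Teichm\"uller rays in one stratum, with moduli $m_i,m_i'$
at time $0$. Then
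$$\lim_{t\to\infty}d(r(t),r'(t))=\tfrac12\log\inf_f\max\Big\{K(f),\
\max_i\frac{m_i}{m'_{f(i)}},\ \max_i\frac{m'_{f(i)}}{m_i}\Big\},$$
where $f:r(\infty)\to r'(\infty)$ ranges over the maps that match the new nodes,
and $f(i)$ is the image of the $i$th new node.
\end{theorem}

\begin{proof}
Suppose that maps $r(t_n)\to r'(t_n)$ have dilatations tending to $K$, where
$t_n\to\infty$. By (B) they yield a map $f$ with $K(f)\le K$. By
(\ref{eq:strebel}), the ratios $m_i/m'_{f(i)}$ lie in $[1/K,K]$. This is the
lower bound.

For the upper bound we may take $f$ to be a Teichm\"uller map on each part. As
in \cite{FM} and \cite{Am}, we first make it conformal near the nodes. Near a
puncture, $f$ is the map $A_\tau={\rm diag}(e^\tau,e^{-\tau})$ of a flat cone,
with $1\le e^{2\tau}\le K(f)$. Replace it by
$$p\mapsto A_{s(\log|p|)}\,p,$$
where $s$ is smooth, $0\le s'\le\eta<1$, $s=0$ near the apex, and $s=\tau$
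outside a small disc. The derivative is $A_s$ times a matrix within $\eta$ of
the identity. So the new map is a proper local homeomorphism of the cone of
degree one, hence a homeomorphism. Its dilatation is at most
$K(f)(1+\eta)/(1-\eta)$.

Choose ends on $r(\infty)$ inside the region where $f$ is now conformal, and use
their images as ends on $r'(\infty)$. By Lemma~\ref{lem:plumb}, $r(t)$ and
$r'(t)$ are within $o(1)$ of plumbings with respect to these ends. By
Lemma~\ref{lem:neck} and (\ref{eq:strebel}), the necks have moduli
$(1+o(1))m_ie^{2t}$ and $(1+o(1))m_i'e^{2t}$. Apply Lemma~\ref{lem:glue} and let
$\eta\to0$.
\end{proof}

\section{Reconstructing the Deligne--Mumford compactification}\label{sec:ir}

\subsection{The construction}\label{sec:construction}

Let $Q$ be a metric space, with infinite distances allowed. Write $\Mid(p,q)$
for the set of points at distance $\frac12d(p,q)$ from both $p$ and $q$.

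\begin{definition}[Axial and isolated rays]
A pair $(p,q)$ is {\em axial} if no $q'$ with $d(p,q')=d(p,q)$ has
$\Mid(p,q')\supsetneq\Mid(p,q)$. A ray $r$ is {\em axial} if, for each $t$, the
pair $(r(t),r(t'))$ is axial for all $t'$ near $t$. An axial EDM ray $r$ is
{\em isolated} if, for each $p\in Q$, the axial EDM rays from $p$ that stay a
bounded distance from $r$ fall into countably many asymptote classes.
\end{definition}

The following lemma, proved in the appendix, explains the word ``axial''.

\begin{lemma}\label{lem:axial}
A ray in a stratum is axial if and only if it is a Teichm\"uller ray, that is,
if and only if it lifts to a geodesic in a single factor of $T$.
\end{lemma}

Let $\Asy(Q)$ be the set of asymptote classes $[r]$ of isolated rays. The
distance between two classes is the least value of $\lim d(r(t),r'(t))$ over all
shifts of parameters. It is part of the theorem that this exists in our case.
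The {\em width} of an isolated ray is
$$w(r)=\sup\{d(r(0),r'(0)):\ r'\text{ is isolated and }d(r(t),r'(t))\to0\}.$$

Put $D_0=Q$ and $D_{k+1}=\Asy(D_k)$. For $x_n\in D_j$ and $z\in D_k$ with
$j\le k$, define $x_n\rightsquigarrow z$ by induction on $k-j$:
\begin{enumerate}
\item if $k=j$, it means that $d(x_n,z)\to0$;
\item if $k=j+1$, it means that $d(x_n,r(t_n))\to0$ for some $r\in z$ and some
$t_n\to\infty$;
\item if $k>j+1$, it means that there are isolated rays $r_n$ in $D_j$ with
$d(x_n,r_n(0))\to0$, $w(r_n)\to0$ and $[r_n]\rightsquigarrow z$.
\end{enumerate}
A subset of $D=\bigsqcup D_k$ is closed if it contains all such limits of its
sequences. Identify $z$ and $z'$ if, for some $j$, there are $x_n,x_n'\in D_j$
with $d(x_n,x_n')\to0$, $x_n\rightsquigarrow z$ and $x_n'\rightsquigarrow z'$.
The quotient is the {\em iterated EDM ray space} $\overline Q^{\,ir}$. Its
strata of level $k$ are the components of the image of $D_k$. The distance
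between two points of a stratum is the least distance between representatives.

\medskip\noindent
{\bf Comparison with \cite{FM}.} There, each component of $D_k$ is written as a
sup product and one uses the rays that lie in a factor. This needs
interpretation: in genus two, for instance, the stratum with one separating node
is the symmetric square of the moduli space of punctured tori. By
Lemma~\ref{lem:axial}, axial rays are exactly the rays in a factor whenever the
stratum is a product of moduli spaces, and they make sense in general.

In (3), Farb and Masur require the base point to lie beyond a cut-off time after
which asymptotic rays are close, without specifying that time. We require the
closeness itself. By Lemma~\ref{lem:width} this amounts to having a long
cylinder, which is how the condition is used in \cite{FM}. Finally, we make the
identifications all at once rather than level by level; see the remark ending
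\S\ref{sec:homeo}.

\subsection{Isolated rays in the strata}

\begin{proposition}\label{prop:isolated}
A ray in a stratum is isolated if and only if it is a Strebel Teichm\"uller ray
with one cylinder.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:axial} and Section 3, the axial EDM rays are the Strebel rays.
By Theorem~\ref{thm:limit}, two of them at bounded distance have the same number
of cylinders. By (D), only countably many one-cylinder rays start at a given
point. So one-cylinder rays are isolated.

Suppose that $r$ has at least two cylinders. By (D), choose a Strebel
differential with the same core curves and pairwise distinct moduli. Follow its
Teichm\"uller ray to a point $p$ where the moduli $m_i$ and their differences
all exceed $3C$, with $C$ as in (\ref{eq:strebel}). The hypothesis of
Lemma~\ref{lem:criterion} then holds for every Strebel differential on $p$ with
these core curves and with moduli within $C$ of the $m_i$. By (D) we may
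prescribe the ratios of the moduli. By (F), nearby ratios give nearby moduli,
since neither vector of moduli can exceed the other in every coordinate.

We thus get minimizing rays from $p$ with uncountably many different ratios. By
Theorem~\ref{thm:limit} they all stay a bounded distance from $r$, and two of
them are asymptotic only if their moduli are proportional up to order. So $r$ is
not isolated.
\end{proof}

Let $\N_k$ be the space of stable surfaces with exactly $k$ nodes, numbered
$1,\dots,k$. Given $z\in\N_{k+1}$, apply (E) to the two punctures at the last
node. Truncate the two half-infinite cylinders and glue them with twist $\theta$
to form a cylinder of modulus $m$. This gives a surface $z(m,\theta)\in\N_k$. By
the uniqueness in (E), the one-cylinder Teichm\"uller rays with endpoint $z$ are
exactly the paths
$$r_{m,\theta}(t)=z(me^{2t},\theta).$$
All of them are EDM after discarding an initial segment. For two of them, with
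endpoints $z,z'$ and moduli $m,m'$, Theorem~\ref{thm:limit} gives the limiting
distance $\max\{d(z,z'),\frac12|\log(m/m')|\}$. So $[r]\mapsto r(\infty)$ is an
isometry from $\Asy(\N_k)$ onto $\N_{k+1}$. For $Q=\M(S)=\N_0$ we may therefore
identify
\begin{equation}\label{eq:levels}
D_k=\N_k\quad\text{for all }k.
\end{equation}

The marked surfaces $z(m,\theta)$ form a Teichm\"uller disc in $T$, on which
$\theta\mapsto\theta+1$ is the Dehn twist about the core curve. An element of
$G$ is holomorphic, so it fixes either every point of this disc or a discrete
subset. The disc projects locally isometrically at each point whose stabilizer
fixes it pointwise. Hence {\em $r_{m,\theta}$ is an isolated ray for all but
countably many $\theta$}.

\begin{lemma}\label{lem:width}
Let $r_n$ be isolated rays in $\N_k$ whose cylinders have moduli $m_n$ at time
$0$. Then $w(r_n)\to0$ if and only if $m_n\to\infty$.
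\end{lemma}

\begin{proof}
Put $z_n=r_n(\infty)$. By the above,
$w(r_n)=\sup_\theta d(r_n(0),z_n(m_n,\theta))$. Shearing the cylinder shows that
this is at most $1/m_n$.

Conversely, suppose that $w(r_n)\to0$ while a subsequence of $m_n$ is bounded.
Pass to a further subsequence with $r_n(0)\to W$. By (F), the core curve of
$r_n$ is not a vanishing curve for large $n$. So it crosses a curve $\delta_n$
of hyperbolic length at most a constant $L$: either a vanishing curve, or a
member of a fixed finite family filling the parts of $W$. The length of
$\delta_n$ on $z_n(m_n,\theta)$ is continuous in $\theta$, and is unbounded
because of the Dehn twists.

Pick $L'>L$ that is not the length of a closed geodesic of $W$, and choose
$\theta_n$ so that $\delta_n$ has length $L'$ on $z_n(m_n,\theta_n)$. These
surfaces lie within $w(r_n)$ of $r_n(0)$, so they also converge to $W$. This
contradicts (A).
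\end{proof}

\subsection{The homeomorphism}\label{sec:homeo}

\begin{lemma}[Pinching preserves limits]\label{lem:pinch}
Let $r_n$ be one-cylinder Teichm\"uller rays in $\N_j$ with moduli
$m_n\to\infty$, and let $z\in\N_k$ with $k>j$. Then $r_n(\infty)\to z$ if and
only if $r_n(0)\to z$ with the core curve of $r_n$ as the vanishing curve for
node $j+1$.
\end{lemma}

\begin{proof}
Let $c_n$ be the middle circle of the cylinder. The surface $r_n(0)\setminus c_n$
is contained in both $r_n(0)$ and $r_n(\infty)$. The circle $c_n$ in the first,
and its two copies in the second, are middle circles of annuli of modulus $m_n$.
So their hyperbolic lengths tend to $0$.

Suppose that either sequence converges as stated, with embeddings $g_n$. By (A),
these circles eventually miss the image of any given compact subset of the parts
of $z$. In view of their homotopy classes, they lie in the region that replaces
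node $j+1$. So if the neighborhoods $N_n$ shrink slowly enough, $g_n$ takes
values in $r_n(0)\setminus c_n$. The same embeddings then show that the other
sequence converges.
\end{proof}

\begin{proposition}\label{prop:same}
Let $x_n\in\N_j$ and $z\in\N_k$ with $j\le k$. Then $x_n\rightsquigarrow z$ if
and only if $x_n\to z$.
\end{proposition}

\begin{proof}
We induct on $k-j$. For $k=j$ this is Lemma~\ref{lem:plumb}, with every $M_i$
infinite. For $k=j+1$, a ray with endpoint $z$ consists of plumbings of $z$ with
a fixed twist and all large moduli. By Lemma~\ref{lem:glue}, changing the twist
of a neck of modulus $M$ moves the surface by at most $1/M$. So this case also
follows from Lemma~\ref{lem:plumb}.

Let $k>j+1$, and suppose that $x_n\to z$. By (D), $x_n$ carries a one-cylinder
Strebel differential whose core curve is the vanishing curve for node $j+1$. Its
modulus tends to infinity by (F), and the endpoints converge to $z$ by
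Lemma~\ref{lem:pinch}. An arbitrarily small change of twist gives an isolated
ray $r_n$ with the same endpoint and modulus, and with $d(x_n,r_n(0))\to0$. Then
$w(r_n)\to0$ by Lemma~\ref{lem:width}, and $[r_n]\rightsquigarrow z$ by
induction. So $x_n\rightsquigarrow z$.

Conversely, let $r_n$ be rays as in (3). Their moduli tend to infinity by
Lemma~\ref{lem:width}, and $r_n(\infty)\to z$ by induction. By
Lemma~\ref{lem:pinch} we have $r_n(0)\to z$, and hence $x_n\to z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dm}]
Using (\ref{eq:levels}), let $\psi:D\to\DM$ forget the numbering of the nodes.
This map is onto, and it is continuous by Proposition~\ref{prop:same}.

It is also closed. Indeed, let $x_n$ lie in a closed set $F\subset D$, and
suppose that $\psi(x_n)\to Z$. After passing to a subsequence, the $x_n$ lie in
one $\N_j$ and their numbered nodes replace fixed nodes of $Z$. Give those nodes
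the same numbers, and number the others arbitrarily. The resulting point $z$
satisfies $x_n\rightsquigarrow z$, so $z\in F$ and $Z\in\psi(F)$. Thus $\psi$ is
a quotient map.

Identified points have the same image, because $\DM$ is Hausdorff and sequences
at distance $o(1)$ have the same limit. Conversely, a sequence in $\M(S)$
converging to $Z$ converges to every numbering of $Z$, so all these numberings
are identified. Hence $\psi$ induces a homeomorphism $\IR\to\DM$.

It takes level $k$ to the surfaces with $k$ nodes. The least distance between
numberings of $Z$ and $Z'$ is $d(Z,Z')$, so it is an isometry on each stratum.
\end{proof}

\noindent
{\bf Remark.} In \cite{FM}, points of $D_k$ are identified using sequences in
$D_{k-2}$, after the identifications at earlier levels have been made. By
Proposition~\ref{prop:same}, such sequences realize the exchange of the last two
node numbers. Adjacent transpositions generate the symmetric group, so carrying
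the identifications forward from level to level gives the same quotient.

\section{Appendix: Proof of Lemma \ref{lem:axial}}

Write the stratum as $T/G$ with $T=\prod T_i$. In each $T_i$, two points are
joined by a unique geodesic, and it extends uniquely to a line. If $d(p,q)=2s$
in $T$, then in terms of closed balls
$$\Mid(p,q)=\prod_i\big(B(p_i,s)\cap B(q_i,s)\big).$$
The $i$th factor is the whole ball $B(p_i,s)$ if and only if $q_i=p_i$. If
$d(p_i,q_i)=2s$, it is a single point other than $p_i$, and this point
determines $q_i$.

Let $H$ be the stabilizer of $p$, let $s$ be small depending on $p$, and let
bars denote images in $T/G$. The preimage of $\Mid(\bar p,\bar q)$ in $B(p,s)$
is $H\cdot\Mid(p,q)$. We make two observations.

\smallskip
(a) {\em If $q$ differs from $p$ only in the factor $j$, then $(\bar p,\bar q)$
is axial.} Suppose that $d(p,q')=2s$ and $H\cdot\Mid(p,q')\supset\Mid(p,q)$. Let
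$x$ be the point of $\Mid(p,q)$ that agrees with $p$ off the factor $j$. After
moving $q'$ by $H$, we have $x\in\Mid(p,q')$. Some $i$ has $d(p_i,q_i')=2s$, and
then $x_i\ne p_i$. So $i=j$ and $q_j'=q_j$. Hence
$\Mid(p,q')\subset\Mid(p,q)$, and the two sets have the same image.

\smallskip
(b) {\em If $H$ fixes $q$, and $q$ differs from $p$ in two or more factors, then
$(\bar p,\bar q)$ is not axial.} Choose $j$ with $d(p_j,q_j)=2s$. Let $q'$ agree
with $q$ in the factor $j$ and with $p$ elsewhere. Then
$\Mid(p,q')\supsetneq\Mid(p,q)=H\cdot\Mid(p,q)$.

\smallskip
By (a), a ray that lifts to a single factor is axial. Conversely, lift an axial
ray to a locally isometric path $c$ in $T$. On a short time interval, some
coordinate of $c$ is a geodesic of unit speed. Let $y(t)$ denote the other
coordinates, and let $E$ be the closed set of times in this interval near which
$y$ is not constant.

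If $E$ is nonempty, choose $t\in E$ so that the stabilizer $H$ of $c(t)$ has the
least order. For $t'\in E$ near $t$, the stabilizer of $c(t')$ is contained in
$H$, and so equals $H$. By (b), $y(t')=y(t)$. Since $y$ is also constant on each
complementary interval of $E$, it is constant near $t$. This is a contradiction.
So $c$ moves locally, and hence globally, in a single factor, where it is a
Teichm\"uller geodesic. \qed

\end{document}
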